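\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\rd}{\mathrm d}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title{Linearly normal Legendrian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

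\begin{abstract}
We disprove, in every dimension, Buczy\'nski's conjecture that a nonlinear, nonsingular and linearly normal Legendrian subvariety of projective space is a subadjoint variety. The counterexamples are envelopes of families of Lagrangian subspaces. They can be chosen with ample canonical bundle and arbitrarily large degree, they realize every finite jet of a Legendrian germ, and in dimension at least three they realize every Picard number greater than one. In the opposite direction, we prove that in each dimension there are only finitely many nonsingular arithmetically Cohen--Macaulay Legendrian varieties, up to symplectic transformations.
\end{abstract}

\noindent{\bf Keywords.} Legendrian varieties, linear normality, Lagrangian Grassmannian, envelope

\noindent{\bf Mathematics Subject Classification.} 14N05, 53D10, 14M15, 14M05

\setcounter{tocdepth}{1}
\tableofcontents

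\section{Introduction}

Legendrian subvarieties of complex projective space occur in twistor theory, in the geometry of rational curves on contact manifolds, and in constructions of the exceptional Lie algebras. The classical homogeneous examples are embedded by complete linear systems, whereas the main source of inhomogeneous examples involves a linear projection. We show that this difference is accidental: nonsingular Legendrian varieties embedded by complete linear systems exist in abundance. We work over $\C$, with the following terminology.

\begin{definition}\label{d.Leg}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n+2$, $n\geq 1$, and let $\BP V$ be the space of lines in $V$. The twisted $1$-form $\theta=\omega(x,\rd x)\in H^0(\BP V,\Omega_{\BP V}(2))$ defines a contact structure $D=\ker\theta$. A locally closed complex submanifold of $\BP V$ is {\em Legendrian} if it has dimension $n$ and is everywhere tangent to $D$. By a {\em Legendrian manifold} we mean a connected projective Legendrian submanifold of $\BP V$.
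\end{definition}

\begin{definition}
A projective manifold $X\subset \BP V$ is {\em linearly normal} if $V^*\to H^0(X,\sO(1))$ is surjective. It is {\em projectively normal} if $\Sym^kV^*\to H^0(X,\sO(k))$ is surjective for all $k\geq 0$. It is {\em arithmetically Cohen--Macaulay} if its homogeneous coordinate ring is Cohen--Macaulay. In positive dimension, each of these conditions implies the preceding one, and for curves the last two are equivalent.
\end{definition}

\begin{example}\label{e.sub}
The {\em subadjoint varieties} are the twisted cubic, the Segre products $\BP^1\times Q^{n-1}$ of a line and a quadric, and four Hermitian symmetric spaces of dimensions $6$, $9$, $15$ and $27$ (see \cite{LM}). They are homogeneous Legendrian manifolds and are arithmetically Cohen--Macaulay. So are the linear spaces $\BP\Lambda$, where $\Lambda\subset V$ is a Lagrangian subspace.
\end{example}

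Bryant \cite{Br} proved that every nonsingular projective curve has a Legendrian embedding in $\BP^3$. Landsberg and Manivel \cite{LM} found the first inhomogeneous Legendrian surfaces. Buczy\'nski \cite{Bu2} obtained examples in all dimensions by showing that a suitable projection of a general hyperplane section of a Legendrian manifold is again Legendrian. He observed that this construction yields incomplete linear systems, and asked which Legendrian manifolds are linearly normal. Among the open problems of his thesis \cite{Bu3}, he conjectured that, linear spaces aside, only the subadjoint varieties are. Our first result shows that the conjecture is false in every dimension.

\begin{theorem}\label{t.main}
For every $n\geq 1$, there are linearly normal Legendrian manifolds in $\BP^{2n+1}$ with ample canonical bundle and of arbitrarily large degree.
\end{theorem}

This is proved in Section \ref{s.general}. An explicit counterexample, a curve of degree $8$ and genus $5$ in $\BP^3$, is given in Example \ref{e.curve}.

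The interest in characterizing subadjoint varieties came from Fano contact manifolds, where the tangent directions of the contact lines through a general point form a Legendrian submanifold \cite{Ke}. Fano contact manifolds have now been classified \cite{OA,HLW}, while the classification of Legendrian manifolds remains a problem in its own right \cite[Section 5.5]{Ma}. Among nonlinear Legendrian manifolds, the subadjoint varieties have been characterized by having an ideal generated by quadrics \cite{Bu1}, by their isotropy representations \cite{Hw2}, and by having codegree four or one apparent double point \cite{Ye}. The next two theorems indicate how far linear normality is from such a characterization. To begin with, it imposes no local condition of finite order.

\begin{theorem}\label{t.jet}
Let $Z$ be a germ of a Legendrian submanifold at a point $z\in\BP V$, and let $r$ be a positive integer. Then there is a linearly normal Legendrian manifold with ample canonical bundle which passes through $z$ and has the same $r$-jet at $z$ as $Z$.
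\end{theorem}

The proof is in Section \ref{s.jet}. There is also much freedom in the topology. Denote by $\Fl$ the variety of pairs $(\Lambda,[x])$, where $\Lambda\subset V$ is a Lagrangian subspace and $[x]\in\BP\Lambda$. It is a rational homogeneous space of Picard number $2$.

\begin{theorem}\label{t.top}
Let $B$ be a connected projective manifold, possibly a point.
\begin{itemize}
\item[\rm (i)] For every $n\geq 1$, there are a linearly normal Legendrian manifold $X\subset\BP^{2n+1}$ with ample canonical bundle and a morphism $X\to B\times\Fl$ inducing isomorphisms on $H^i(\,\cdot\,,\Z)$ for all $i<n$. In particular, if $n\geq 3$, every integer $\rho\geq 2$ is the Picard number of such an $X$.
\item[\rm (ii)] For every $n\geq 4$, there is a linearly normal Legendrian manifold $X\subset\BP^{2n+1}$ with $\pi_1(X)\cong\pi_1(B)$.
\end{itemize}
\end{theorem}

This is proved along with Theorem \ref{t.main}. For comparison, Buczy\'nski \cite{Bu3} constructed Legendrian $n$-folds of general type with Picard number $\rho$ when $n\geq3$ and $\rho\geq n+3$, and when $3\leq n\leq 27$ and $\rho\geq1$. Those examples are not linearly normal. Even if linear normality is disregarded, Theorem \ref{t.top} fills in all the remaining pairs $(n,\rho)$ with $n\geq3$ and $\rho\geq 2$.

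The situation changes when the hypothesis is strengthened. In Section \ref{s.acm}, we show that for arithmetically Cohen--Macaulay manifolds the conjecture has at most finitely many exceptions in each dimension.

\begin{theorem}\label{t.acm}
For every $n\geq 1$, the arithmetically Cohen--Macaulay Legendrian manifolds in $\BP V$ form finitely many orbits under $\Sp(V)$. For $n=1$, each of them is a line or a twisted cubic.
\end{theorem}

By Kodaira vanishing, this covers all projectively normal Legendrian manifolds that are Fano of Picard number one. We do not know whether there is a projectively normal Legendrian manifold of dimension at least two other than those in Example \ref{e.sub}.

\section{Envelopes of Lagrangian subspaces}\label{s.env}

Envelopes and generating families are the classical way of describing Legendrian germs (see \cite{AG}). We use a global version in which the members of the family are linear spaces.

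\begin{notation}\label{n.env}
Let $G$ be the Grassmannian of Lagrangian subspaces of $V$, and let $S\subset V\otimes\sO_G$ be the tautological bundle. Let $C$ be a complex manifold of dimension $c\geq 1$ equipped with a holomorphic map to $G$. Write $S_C$ for the pullback of $S$, and set
$$P_C:=\BP S_C=\{(m,[x])\in C\times\BP V,\ x\in S_{C,m}\}.$$
The projections are denoted by $\pi:P_C\to C$ and $e:P_C\to\BP V$, and we put $H:=e^*\sO(1)$. Thus $\dim P_C=n+c$ and $P_G=\Fl$.
\end{notation}

Each fiber of $\pi$ is mapped by $e$ isomorphically onto a linear Legendrian manifold. Hence $e^*\theta$ vanishes on $\ker\rd\pi$ and can be regarded as a section
$$\theta_C\in H^0(P_C,\pi^*\Omega_C\otimes H^2).$$

\begin{definition}
The {\em envelope} of $C$ is the zero scheme $X_C\subset P_C$ of $\theta_C$.
\end{definition}

Near any point of $C$, we can choose coordinates $t=(t_1,\dots,t_c)$ and linear symplectic coordinates $(q,p)\in\C^{n+1}\times\C^{n+1}$ on $V$ such that
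$$\theta=q\cdot\rd p-p\cdot\rd q\quad\text{and}\quad S_{C,t}=\{(q,Y(t)q),\ q\in\C^{n+1}\}$$
for a symmetric matrix $Y(t)$. Then $e(t,[q])=[q:Y(t)q]$ and $e^*\theta=q^{T}(\rd Y)q$. So the envelope is given by
\begin{equation}\label{e.quad}
q^{T}\,\frac{\partial Y}{\partial t_a}(t)\,q=0,\qquad 1\leq a\leq c.
\end{equation}
Its fiber over a point of $C$ is an intersection of $c$ quadrics in $\BP^n$. In particular, $X_C\to C$ is surjective when $c\leq n$. Moreover, a tangent vector $(\dot t,\dot q)$ at $(t,[q])$ lies in $\ker\rd e$ if and only if
\begin{equation}\label{e.ker}
\dot q\in\C q\quad\text{and}\quad\sum_a\dot t_a\frac{\partial Y}{\partial t_a}\,q=0.
\end{equation}

A Legendrian germ on which the contact form vanishes as a K\"ahler differential is nonsingular (see \cite[Theorem 2.5]{Zh} and \cite[Theorem 1.6]{Hw1}). On an envelope the contact form vanishes by construction, and the same principle takes the following form.

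\begin{lemma}\label{l.smooth}
Let $\xi\in X_C$, and assume that $\rd e$ is injective on the Zariski tangent space $T_{X_C,\xi}$. Then the scheme $X_C$ is nonsingular of dimension $n$ at $\xi$, and $e$ embeds its germ at $\xi$ as a Legendrian submanifold.
\end{lemma}

\begin{proof}
Let $\alpha$ be the $1$-form representing $\theta$ in a trivialization of $\sO(2)$ near $e(\xi)$. Write $e^*\alpha=\sum_{a=1}^c g_a\,\rd t_a$, so that $g_1,\dots,g_c$ are local equations of $X_C$. The space $T:=T_{X_C,\xi}$ is the common kernel of the $\rd g_a$ at $\xi$, and hence $\dim T\geq n$. Both $e^*\alpha$ and $e^*\rd\alpha=\sum_a\rd g_a\wedge\rd t_a$ vanish on $T$. Therefore $\rd e(T)$ is an isotropic subspace of the $2n$-dimensional symplectic space $D_{e(\xi)}$. As $\rd e|_T$ is injective, we obtain $\dim T=n$. This means that the $\rd g_a$ are independent at $\xi$, so $X_C$ is nonsingular of dimension $n$ there. The last assertion follows because $e^*\alpha$ vanishes along $X_C$.
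\end{proof}

The next lemma reduces linear normality to a statement about $C$.

\begin{lemma}\label{l.coh}
Let $C$ be connected and projective, with $1\leq c\leq n$. Assume that $X_C$ is nonsingular of pure dimension $n$ and that $H^0(C,K_C^{-1}\otimes\det S_C)=0$. Then
\begin{itemize}
\item[\rm (i)] $X_C$ is connected;
\item[\rm (ii)] the natural map $H^0(C,S_C^*)\to H^0(X_C,H)$ is bijective; and
\item[\rm (iii)] $K_{X_C}$ is the restriction of $H^{2c-n-1}\otimes\pi^*(K_C^2\otimes\det S_C^*)$.
\end{itemize}
\end{lemma}

\begin{proof}
The Koszul complex of $\theta_C$ resolves $\sO_{X_C}$. For $l\in\{0,1\}$, the restriction $H^0(P_C,H^l)\to H^0(X_C,H^l)$ is therefore bijective provided that
\begin{equation}\label{e.van}
H^i(P_C,\pi^*{\textstyle\bigwedge^j}T_C\otimes H^{l-2j})=0\quad\text{for } 1\leq j\leq c \text{ and } i\leq j.
\end{equation}
Since $l-2j<0$, the sheaf $R^i\pi_*H^{l-2j}$ is zero for $i\neq n$. This proves (\ref{e.van}) except when $i=j=c=n$. In that case, the group in question is
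$$H^0(C,K_C^{-1}\otimes R^n\pi_*H^{l-2n})=H^0(C,K_C^{-1}\otimes\det S_C\otimes\Sym^{n-1-l}S_C),$$
where a negative symmetric power is zero. It vanishes by our assumption, because $\Sym^{n-1-l}S_C$ is a subsheaf of a trivial bundle. The cases $l=0$ and $l=1$ give (i) and (ii), as $\pi_*H=S_C^*$. Finally, (iii) follows by adjunction from $K_{P_C}=H^{-n-1}\otimes\pi^*(K_C\otimes\det S_C^*)$.
\end{proof}

These two lemmas already give a counterexample in dimension one.

\begin{example}\label{e.curve}
Let $V=V_1\oplus V_2$ be an orthogonal sum of two symplectic planes. Embed $\BP V_1\times\BP V_2$ in $G$ by $(\ell_1,\ell_2)\mapsto\ell_1\oplus\ell_2$, and let $C\subset\BP V_1\times\BP V_2$ be any nonsingular curve of bidegree $(2,2)$. It has genus one, and both projections $C\to\BP V_i$ are double covers. Locally $Y=\diag(y_1(t),y_2(t))$, where $y_i$ is an affine coordinate on $\BP V_i$, and the envelope is
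\begin{equation}\label{e.curve1}
y_1'(t)\,q_1^2+y_2'(t)\,q_2^2=0.
\end{equation}

The map $e$ is injective on $X_C$. Indeed, a point $[x_1+x_2]\in e(X_C)$ with both $x_i\in V_i$ nonzero determines $(\ell_1,\ell_2)$. If $x_2=0$, say, then (\ref{e.curve1}) gives $y_1'=0$. So $(\ell_1,\ell_2)$ is a ramification point of the double cover $C\to\BP V_1$, and it is determined by $\ell_1=[x_1]$.

Next, consider a nonzero vector in $\ker\rd e$ at a point of $X_C$. By (\ref{e.ker}), we may take it to be $\partial/\partial t$, and $y_1'q_1=y_2'q_2=0$. One of the $y_i'$ is nonzero, say $y_2'$. Then $q_2=0$ and $y_1'=0$. The $t$-derivative of (\ref{e.curve1}) is $y_1''q_1^2$, which is nonzero because a double cover is simply ramified. So the vector is not tangent to $X_C$.

By Lemmas \ref{l.smooth} and \ref{l.coh}, the map $e$ embeds $X_C$ in $\BP^3$ as a connected Legendrian curve. The bundle $S_C^*$ is a sum of two line bundles of degree $2$, so $H^0(X_C,H)=H^0(C,S_C^*)=V^*$, and the curve is linearly normal. Its degree is $2\deg S_C^*=8$. Since $X_C\to C$ has degree $2$, Lemma \ref{l.coh} (iii) gives $\deg K_{X_C}=8$, so its genus is $5$.
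\end{example}

\section{Envelopes over general complete intersections}\label{s.general}

In this section, we prove Theorems \ref{t.main} and \ref{t.top}.

\begin{notation}\label{n.ci}
Let $B$ be a connected projective manifold, and let $M:=B\times G$ be equipped with its projection to $G$. Put $N:=\dim M$, so that $N\geq (n+1)(n+2)/2\geq 2n+1$. Fix $1\leq c\leq n$ and put $k:=N-c\geq 2$. Fix a very ample line bundle $\sO_M(1)$, and write $A:=\sO_M(d)$ for a positive integer $d$. The zero scheme of $F\in H^0(M,A)^{\oplus k}$ is denoted by $C_F$.
\end{notation}

The map $e:P_M=B\times\Fl\to\BP V$ is $\Sp(V)$-equivariant. It is therefore a submersion, with fibers of dimension $N-n-1$. In particular, $\theta_M$ vanishes nowhere. For a submanifold $C\subset M$, we have $P_C=\pi^{-1}(C)$, and $\theta_C$ is the restriction of $\theta_M$ to $T_C$.

The following general position statement is the main step. It is formulated so that it can be used again in Section \ref{s.jet}.

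\begin{proposition}\label{p.general}
Let $M^o\subset M$ be a nonempty Zariski open subset, and let $\Sigma\subset\BP V$ be a finite set. Let $U\subset H^0(M,A)^{\oplus k}$ be an affine subspace such that, for any two distinct points $m,m'\in M^o$, the map sending $F\in U$ to the pair of its $2$-jets at $m$ and $m'$ is surjective. Then, for general $F\in U$,
\begin{itemize}
\item[\rm (i)] the scheme $C^o:=C_F\cap M^o$ is nonsingular of dimension $c$ at each of its points;
\item[\rm (ii)] $e$ is injective on $X_{C^o}$, and $e(X_{C^o})\cap\Sigma=\emptyset$; and
\item[\rm (iii)] $\rd e$ is injective on every Zariski tangent space of $X_{C^o}$.
\end{itemize}
\end{proposition}

\begin{proof}
We count dimensions in incidence correspondences. All the conditions below are constructible and involve only the $2$-jets of $F$ at one or two points of $M^o$. By the hypothesis on $U$, their codimensions can be computed in the spaces of jets.

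For fixed $m\in M^o$, the conditions $F(m)=0$ and $\operatorname{rank}\rd F_m<k$ have codimension $k+(N-k+1)=N+1$. Hence, for general $F$, the rank of $\rd F$ is $k$ at every zero of $F$ in $M^o$. This gives (i), and from now on we consider only such $F$.

Fix $\xi=(m,[x])\in P_M$ with $m\in M^o$, and let $E_\xi\subset T_{M,m}$ be the hyperplane on which $\theta_M(\xi)$ vanishes. Then $\xi\in X_{C^o}$ if and only if
\begin{equation}\label{e.inc}
F(m)=0\quad\text{and}\quad W:=\ker\rd F_m\subset E_\xi .
\end{equation}
The map $\rd F_m\mapsto W$ is a fiber bundle over the Grassmannian of $c$-planes in $T_{M,m}$, and the $c$-planes lying in a given hyperplane have codimension $c$. So (\ref{e.inc}) has codimension $k+c=N$.

Two distinct points of $P_M$ with the same image under $e$ lie over distinct points of $M$. Such pairs form a variety of dimension $(N+n)+(N-n-1)=2N-1$, while imposing (\ref{e.inc}) at both points has codimension $2N$. Likewise, $\dim e^{-1}(\Sigma)\leq N-n-1<N$. This proves (ii).

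For (iii), consider the pairs $(\xi,[v])$ with $\xi\in P_M$ and $0\neq v\in\ker\rd e_\xi$. They form a variety of dimension $(N+n)+(N-n-2)=2N-2$. So it suffices to show, for a fixed pair with $m=\pi(\xi)\in M^o$, that the condition
$$\xi\in X_{C^o}\quad\text{and}\quad v\in T_{X_{C^o},\xi}$$
has codimension at least $2N-1$.

Put $\bar v:=\rd\pi(v)$. It is nonzero because $e$ embeds the fibers of $\pi$, and it lies in $E_\xi$ because $e^*\theta(v)=0$. The $1$-jet of $F$ must satisfy
\begin{equation}\label{e.first}
F(m)=0\quad\text{and}\quad \C\bar v\subset W\subset E_\xi .
\end{equation}
These $c$-planes $W$ form a Grassmannian of dimension $(c-1)(k-1)$ inside one of dimension $ck$. Thus (\ref{e.first}) has codimension $k+(c+k-1)=k+N-1$.

Now fix a $1$-jet satisfying (\ref{e.first}). Choose coordinates $(t_1,\dots,t_c,u_1,\dots,u_k)$ centered at $m$ such that $W$ is spanned by the $\partial/\partial t_a$. Near $m$, the manifold $C_F$ is a graph $u=\varphi(t)$ with $\varphi(0)=0$ and $\rd\varphi(0)=0$. In a trivialization of $A$,
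$$\frac{\partial^2\varphi}{\partial t_a\partial t_b}(0)=-\Big(\frac{\partial F}{\partial u}(m)\Big)^{-1}\frac{\partial^2F}{\partial t_a\partial t_b}(m).$$
So the Hessians of $\varphi_1,\dots,\varphi_k$ at $0$ depend linearly and surjectively on the second-order coefficients of $F$. Near $\xi$, write
$$\theta_M=\sum_a g_a\,\rd t_a+\sum_j h_j\,\rd u_j,$$
where $g_a,h_j$ are functions on $P_M$ that do not depend on $F$. We have $g_a(\xi)=0$ for all $a$, because $W\subset E_\xi$. Since $\theta_M(\xi)\neq0$, some $h_j(\xi)$ is nonzero. Inside $P_{C^o}$, the envelope has the equations $g_a+\sum_jh_j\,\partial\varphi_j/\partial t_a=0$. Writing $\bar v=\sum_bv_b\,\partial/\partial t_b$, we see that $v$ is tangent to the envelope exactly when
\begin{equation}\label{e.second}
\rd g_a(v)+\sum_{b}\Big(\sum_j h_j(\xi)\frac{\partial^2\varphi_j}{\partial t_a\partial t_b}(0)\Big)v_b=0,\qquad 1\leq a\leq c.
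\end{equation}
The expression in parentheses ranges over all symmetric $c\times c$ matrices, and $(v_b)\neq0$. Hence (\ref{e.second}) consists of $c$ independent affine conditions on the second-order coefficients of $F$. The total codimension is $(k+N-1)+c=2N-1$, as required.
\end{proof}

\begin{proposition}\label{p.normal}
In Notation \ref{n.ci}, the following holds for all sufficiently large $d$. Suppose that $C=C_F$ is nonsingular of pure dimension $c$, that $e$ is injective on $X_C$, and that $\rd e$ is injective on every Zariski tangent space of $X_C$. Then $e$ maps $X_C$ isomorphically onto a linearly normal Legendrian manifold $X$. If $c=n$, then $K_X$ is ample and $K_X^n\geq d^N$.
\end{proposition}

\begin{proof}
Take $d$ so large that $K_M\otimes A^{k-1}$ is ample and
$$H^i(M,A^{-j})=H^i(M,S_M^*\otimes A^{-j})=0\quad\text{for } i<N \text{ and } j\geq 1.$$
This is possible by Serre duality and Serre vanishing. As $k<N$, the Koszul complex of $F$ shows that
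$$H^0(C,\sO_C)=\C\quad\text{and}\quad H^0(C,S_C^*)=H^0(M,S_M^*)=H^0(G,S^*)=V^*.$$
The bundle $K_C=(K_M\otimes A^k)|_C$ is ample and $\det S_C^*$ is nef, so $K_C^{-1}\otimes\det S_C$ has no nonzero section. By Lemma \ref{l.smooth}, the envelope is nonsingular of pure dimension $n$ and $e|_{X_C}$ is an injective Legendrian immersion. Being proper, it is a closed embedding. By Lemma \ref{l.coh}, its image $X$ is connected and $V^*\to H^0(X,\sO(1))$ is bijective.

When $c=n$, we have $K_X=H^{n-1}\otimes\pi^*(K_C^2\otimes\det S_C^*)|_X$. If $n\geq2$, this is the product of an ample and a nef line bundle. If $n=1$, it is the pullback of an ample line bundle under the finite map $X\to C$. In both cases it is ample. Since $X\to C$ is a surjection between $n$-folds, and both $K_X\otimes\pi^*K_C^{-1}$ and $K_C\otimes A^{-1}$ are nef, we get $K_X^n\geq K_C^n\geq A^n\cdot C=A^N\geq d^N$.
\end{proof}

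\begin{proof}[Proof of Theorem \ref{t.main}]
Let $B$ be a point and $c=n$. For large $d$, the sections of $A$ separate $2$-jets at any two points of $M$. So Proposition \ref{p.general} applies with $M^o=M$, $\Sigma=\emptyset$ and $U=H^0(M,A)^{\oplus k}$. For general $F$, Proposition \ref{p.normal} then gives a linearly normal Legendrian manifold $X$ with $K_X$ ample and $K_X^n\geq d^N$. Submanifolds of $\BP V$ of bounded degree form a bounded family, so $\deg X$ tends to infinity with $d$.
\end{proof}

For Theorem \ref{t.top}, we need three known results. The first is a case of \cite[Theorem 0.1]{BD}, the second is Sommese's Lefschetz theorem \cite[Theorem 7.1.1]{La}, and the third is \cite[Theorem 5.2]{Ko}.

\begin{theorem}\label{t.known}
\begin{itemize}
\item[\rm (1)] Let $M$ be a projective manifold with a very ample line bundle $\sO_M(1)$, and let $\frac12\dim M\leq k<\dim M$. For all sufficiently large $d$, the intersection of $k$ general members of $|\sO_M(d)|$ has ample cotangent bundle.
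\item[\rm (2)] Let $X$ be the zero locus of a section of an ample vector bundle of rank $s$ on a projective manifold $P$. Then $H^i(P,\Z)\to H^i(X,\Z)$ is bijective for $i<\dim P-s$.
\item[\rm (3)] A surjective morphism of connected projective manifolds whose general fiber is rationally connected induces an isomorphism of fundamental groups.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.top}]
Take $M=B\times G$, with $d$ large and $F$ general, and put $C=C_F$. As in the preceding proof, $X=X_C$ is a linearly normal Legendrian manifold for any choice of $1\leq c\leq n$.

For (i), take $c=n$, so that $K_X$ is ample. We have $k=N-n\geq N/2$, so $\Omega_C$ is ample by Theorem \ref{t.known} (1). Then $\Omega_C\boxtimes\sO(2)$ is ample on $C\times\BP V$, and so is its restriction $\pi^*\Omega_C\otimes H^2$ to $P_C$. By Theorem \ref{t.known} (2), the map $H^i(P_C,\Z)\to H^i(X,\Z)$ is bijective for $i<n$. The Lefschetz hyperplane theorem for $C\subset M$ and the projective bundle formula show that $H^i(P_M,\Z)\to H^i(P_C,\Z)$ is bijective in the same range. Hence the inclusion $X\subset P_M=B\times\Fl$ has the required property. If $n\geq 3$, it induces an isomorphism of Hodge structures on $H^2$, so $\rho(X)=\rho(B)+2$. Taking $B=(\BP^1)^{\rho-2}$ gives Picard number $\rho$.

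For (ii), take $c=2$. A general fiber of $X\to C$ is a nonsingular complete intersection of two quadrics in $\BP^n$. As $n\geq4$, it is a Fano manifold and hence rationally connected. By Theorem \ref{t.known} (3) and the Lefschetz hyperplane theorem, $\pi_1(X)\cong\pi_1(C)\cong\pi_1(M)\cong\pi_1(B)$.
\end{proof}

\section{Legendrian manifolds with prescribed jets}\label{s.jet}

Here we prove Theorem \ref{t.jet}. We first realize the given germ as one branch of an envelope.

\begin{definition}
An $n$-dimensional submanifold $C\subset G$ is {\em transverse} at a point $m$ if the $n$ quadrics (\ref{e.quad}) at $m$ meet transversally in $2^n$ points of $\BP S_m$. This condition, and the $2^n$ points, depend only on $T_{C,m}$.
\end{definition}

\begin{lemma}\label{l.transverse}
If $C$ is transverse at $m$, then at each point $\xi\in X_C$ over $m$, the map $\pi:X_C\to C$ is locally biholomorphic and $\rd e$ is injective on $T_{P_C,\xi}$.
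\end{lemma}

\begin{proof}
Write $\xi=(m,[q])$. Transversality means that the vectors $(\partial Y/\partial t_a)q$, $1\leq a\leq n$, are linearly independent. The first assertion follows from the implicit function theorem, and the second from (\ref{e.ker}).
\end{proof}

\begin{proposition}\label{p.branch}
Let $Z$ be a germ of a Legendrian submanifold at $z\in\BP V$. There are a germ $C_0\subset G$ of an $n$-dimensional submanifold, transverse at its base point $m_0$, and a point $\xi_1\in X_{C_0}$ over $m_0$, such that $e$ maps the germ of $X_{C_0}$ at $\xi_1$ biholomorphically onto $Z$.
\end{proposition}

\begin{proof}
Let $C_1\subset G$ be given by $Y(t)=\diag(-t_1-\dots-t_n,t_1,\dots,t_n)$, with base point $m_0$ at $t=0$. Its quadrics are $q_a^2-q_0^2$, $1\leq a\leq n$, so it is transverse. Pick $\xi_1\in X_{C_1}$ over $m_0$. By Lemmas \ref{l.transverse} and \ref{l.smooth}, the map $e$ embeds the germ of $X_{C_1}$ at $\xi_1$ as a Legendrian submanifold. The group $\Sp(V)$ acts transitively on pairs consisting of a point of $\BP V$ and a Lagrangian subspace of $D$ at that point. After translating $C_1$, we may thus assume that
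$$e(\xi_1)=z\quad\text{and}\quad\rd e(T_{X_{C_1},\xi_1})=T_{Z,z}.$$

Since $e:\Fl\to\BP V$ is a submersion, there is a holomorphic map $s:Z\to\Fl$ with
$$e\circ s=\mathrm{Id}_Z,\qquad s(z)=\xi_1,\qquad \rd s(T_{Z,z})=T_{X_{C_1},\xi_1}.$$
Then $\pi\circ s$ is an immersion. Its image $C_0$ has the same tangent space at $m_0$ as $C_1$, and so it is transverse. The submanifold $s(Z)$ is a section of $P_{C_0}\to C_0$, and the pullback of $e^*\theta$ to it is zero because $Z$ is Legendrian. As $\rd\pi$ maps the tangent spaces of $s(Z)$ onto those of $C_0$, the section $\theta_{C_0}$ vanishes along $s(Z)$. Hence $s(Z)\subset X_{C_0}$. Both are nonsingular of dimension $n$ at $\xi_1$, so their germs coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.jet}]
Use Notation \ref{n.ci} with $M=G$ and $c=n$. Let $C_0$, $m_0$ and $\xi_1$ be as in Proposition \ref{p.branch}, and let $\xi_1,\dots,\xi_{2^n}$ be the points of $X_{C_0}$ over $m_0$. Choose holomorphic equations $F^0=(F^0_1,\dots,F^0_k)$ of $C_0$ with independent differentials at $m_0$. Trivialize $A$ near $m_0$ and set
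$$U:=\{F\in H^0(G,A)^{\oplus k},\ F \text{ and } F^0 \text{ have the same $(r+1)$-jet at } m_0\}.$$
For large $d$, sections of $A$ can be prescribed independently to order $r+1$ at $m_0$ and to order $2$ at any two other points. So $U$ is nonempty, and Proposition \ref{p.general} applies with $M^o=G\setminus\{m_0\}$ and $\Sigma=\{e(\xi_1),\dots,e(\xi_{2^n})\}$.

Let $F\in U$ be general and put $C=C_F$. Then $C$ is nonsingular of dimension $n$ away from $m_0$, and also at $m_0$, where it agrees with $C_0$ to order $r+1$. In particular, it is transverse at $m_0$, and the points of $X_C$ over $m_0$ are $\xi_1,\dots,\xi_{2^n}$. At these points $\rd e$ is injective by Lemma \ref{l.transverse}. They have distinct images under $e$, and by the choice of $\Sigma$ no other point of $X_C$ has one of these images. Together with Proposition \ref{p.general}, this verifies the hypotheses of Proposition \ref{p.normal}. So $X=e(X_C)$ is a linearly normal Legendrian manifold with ample canonical bundle.

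It remains to compare the jets. Parametrize $C$ and $C_0$ by matrices $Y(t)$ and $Y_0(t)$ that agree to order $r+1$ at $t=0$. The corresponding systems (\ref{e.quad}) agree to order $r$ in $t$. By the implicit function theorem, so do their solutions $q(t)$ and $q^0(t)$ through $\xi_1$, normalized in the same affine chart. Hence the parametrizations $[q(t):Y(t)q(t)]$ of $X$ and $[q^0(t):Y_0(t)q^0(t)]$ of $Z$ have the same $r$-jet.
\end{proof}

\section{Finiteness of arithmetically Cohen--Macaulay Legendrian manifolds}\label{s.acm}

We prove Theorem \ref{t.acm} by bounding the degree and then using rigidity.

\begin{notation}\label{n.acm}
Let $X\subset\BP V$ be an arithmetically Cohen--Macaulay Legendrian manifold of degree $\delta$. The quotient of its homogeneous coordinate ring by $n+1$ general linear forms is an Artinian graded quotient of a polynomial ring in $n+1$ variables. Let $a_j$ be the dimension of its part of degree $j$. Then $\sum_ja_j=\delta$, and we have the identity of polynomials in $l$
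\begin{equation}\label{e.hilb}
\chi(X,\sO(l))=\sum_{j}a_j\binom{l-j+n}{n}.
\end{equation}
We put $\mu:=\frac1\delta\sum_jja_j$.
\end{notation}

When $n\geq2$, the Legendrian condition forces the sequence $(a_j)$ to concentrate near $\mu$. The input is the first of the Chern class identities of Landsberg and Manivel \cite{LM}, which we rederive in the proof.

\begin{lemma}\label{l.var}
If $n\geq 2$, then $\frac1\delta\sum_ja_j(j-\mu)^2\leq\mu/3$.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class, and put $\gamma:=K_X+(n+1)h$. The affine tangent spaces of $X$ form a Lagrangian subbundle $\widehat T\subset V\otimes\sO_X$. The quotient is $\widehat T^*$, so $\ch_2(\widehat T)=0$. Since $\widehat T$ is an extension of $T_X(-1)$ by $\sO_X(-1)$, this reads
$$-\ch_2(T_X)=h\gamma-\tfrac{n+1}{2}h^2.$$
Put $u:=l+\frac{n+1}{2}$. By the Riemann--Roch theorem,
\begin{align*}
\chi(X,\sO(l))&=\int_X \exp\big(uh-\tfrac{\gamma}{2}\big)\big(1-\tfrac1{12}\ch_2(T_X)+\cdots\big)\\
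&=\delta\frac{u^n}{n!}-\frac{\gamma h^{n-1}}{2}\frac{u^{n-1}}{(n-1)!}
+\Big(\frac{\gamma^2h^{n-2}}{8}+\frac{\gamma h^{n-1}}{12}-\frac{(n+1)\delta}{24}\Big)\frac{u^{n-2}}{(n-2)!}+\cdots.
\end{align*}
On the other hand,
$$\binom{l-j+n}{n}=\frac{u^n}{n!}-j\frac{u^{n-1}}{(n-1)!}+\Big(\frac{j^2}{2}-\frac{n+1}{24}\Big)\frac{u^{n-2}}{(n-2)!}+\cdots.$$
Comparing coefficients in (\ref{e.hilb}), we obtain
$$\delta\mu=\frac{\gamma h^{n-1}}{2}\quad\text{and}\quad\sum_jj^2a_j=\frac{\gamma^2h^{n-2}}{4}+\frac{\gamma h^{n-1}}{6}.$$
The Hodge index theorem gives $\delta\cdot\gamma^2h^{n-2}\leq(\gamma h^{n-1})^2$. Thus $\sum_jj^2a_j\leq\delta\mu^2+\delta\mu/3$, which is the assertion.
\end{proof}

\begin{proposition}\label{p.bound}
If $n\geq2$, then $\delta$ is bounded by a constant depending only on $n$.
\end{proposition}

\begin{proof}
Passing to an initial ideal, we may regard $a_j$ as the number of elements of degree $j$ in a set $\mathcal M$ of monomials in $x_0,\dots,x_n$ that is closed under taking divisors. Consider the pairs $(w,i)$ with $w\in\mathcal M$ of degree $j$, and give $(w,i)$ the weight $\deg_{x_i}(x_iw)$. The total weight is $(j+n+1)a_j$, while the pairs with $x_iw\in\mathcal M$ have total weight $(j+1)a_{j+1}$. This gives the standard inequality $(j+1)a_{j+1}\leq(j+n+1)a_j$. Equivalently, the ratio $a_j/\binom{j+n}{n}$ is nonincreasing. Hence $a_i\geq2^{-n}a_j$ whenever $j/2\leq i\leq j$, and summing over these $i$ yields
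\begin{equation}\label{e.spread}
j\,a_j\leq 2^{n+1}\delta\quad\text{for all } j.
\end{equation}

Let $J$ be the set of integers $j\geq0$ with $|j-\mu|\leq\sqrt\mu$. By Lemma \ref{l.var} and Chebyshev's inequality,
\begin{equation}\label{e.cheb}
\sum_{j\in J}a_j\geq\tfrac23\delta .
\end{equation}
Suppose that $\mu\geq4$. Then $J$ has at most $3\sqrt\mu$ elements, each at least $\mu/2$. By (\ref{e.spread}) and (\ref{e.cheb}), we get $\frac23\leq3\sqrt\mu\cdot2^{n+2}/\mu$. So in all cases $\mu\leq\mu_n:=81\cdot4^{n+1}$. Using (\ref{e.cheb}) once more, we conclude that
$$\tfrac23\delta\leq\sum_{j\leq2\mu_n}\binom{j+n}{n}.\qedhere$$
\end{proof}

For curves, we use instead the fact that the equations of a Legendrian variety give vector fields tangent to it (see \cite{Bu1} for quadrics and \cite[Theorem 2.2]{Hw1} in general).

\begin{proposition}\label{p.curves}
If $n=1$, then $X$ is a line or a twisted cubic.
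\end{proposition}

\begin{proof}
Let $s$ be the smallest degree of a surface containing $X$, and let $I_s$ be the space of forms of degree $s$ vanishing on $X$. The restriction of $\theta$ to a plane defines a pencil of lines, so $X$ is a line if $s=1$. Assume that $s\geq 2$.

For $f\in I_s$, let $v_f$ be the vector field on $V$ defined by $\omega(v_f,\cdot)=\rd f$. The tangent spaces of the affine cone over $X$ are Lagrangian and are annihilated by $\rd f$, so they contain $v_f$. We obtain a linear map
$$I_s\longrightarrow H^0(X,T_X(s-2)),$$
and we claim that it is injective. If $f$ is in the kernel, then along the cone $v_f$ is the Euler vector field multiplied by a section of $\sO_X(s-2)$. By projective normality, this section comes from a form $\phi$ of degree $s-2$. The components of $v_f(x)-\phi(x)x$ have degree $s-1$ and vanish on $X$, so they are zero. Thus $\rd f=\phi\beta$ on $V$, where $\beta=\omega(x,\rd x)$. It follows that $\phi^2\beta\wedge\rd\beta=0$, whence $\phi=0$ and $f=0$. This proves the claim.

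We have $a_j=j+1$ for $j<s$ and $\dim I_s=s+1-a_s>0$. By (\ref{e.hilb}), $\deg K_X=2\sum_j(j-1)a_j$. Therefore
$$\deg T_X(s-2)=\sum_j(s-2j)a_j\leq\frac{s(s+1)(4-s)}{6}-s\,a_s.$$
A line bundle with a nonzero section satisfies $h^0\leq\deg+1$, so the claim gives
$$s+(s-1)a_s\leq\frac{s(s+1)(4-s)}{6}.$$
This forces $s=2$ and $a_2=0$. Hence $X$ is a nondegenerate curve of degree $3$.
\end{proof}

Infinitesimal deformations of a Legendrian submanifold are governed by sections of the contact line bundle \cite{Me}. Hwang used this to prove that normal Legendrian singularities are rigid \cite[Theorem 1.5]{Hw1}. We need the following projective counterpart. Let $\sH$ be the locally closed subset of the Hilbert scheme of $\BP V$ parametrizing Legendrian manifolds, with its reduced structure.

\begin{lemma}\label{l.rigid}
Let $X$ be a Legendrian manifold such that $\Sym^2V^*\to H^0(X,\sO(2))$ is surjective. Then the $\Sp(V)$-orbit of $[X]$ is open in $\sH$.
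\end{lemma}

\begin{proof}
As $\theta$ vanishes on $T_X$, a section $\nu$ of the normal bundle of $X$ determines a section $\theta(\nu)\in H^0(X,\sO(2))$. We claim that $\nu\mapsto\theta(\nu)$ is injective on the Zariski tangent space $T_{\sH,[X]}$.

The universal family over $\sH$ is smooth over a reduced base, so $\theta$ vanishes on it as a relative form. Represent $\nu\in T_{\sH,[X]}$ locally by a vector field $v$, and $\theta$ by a $1$-form $\alpha$. Then the Lie derivative of $\alpha$ along $v$ vanishes on $T_X$, that is,
$$\rd(\alpha(v))+\rd\alpha(v,\cdot)=0\quad\text{on } T_X.$$
If $\theta(\nu)=0$, it follows that along $X$ the vector $v$ lies in $D$ and is orthogonal to the Lagrangian subbundle $T_X\subset D|_X$. So $v$ is tangent to $X$ and $\nu=0$, which proves the claim.

The tangent vector to the orbit given by $L\in\mathfrak{sp}(V)$ is sent to the restriction of the quadratic form $\omega(x,Lx)$, and every quadratic form on $V$ arises in this way. By the assumption and the claim, the tangent space of the orbit is all of $T_{\sH,[X]}$. Since the orbit is nonsingular and locally closed, it is open.
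\end{proof}

\begin{proof}[Proof of Theorem \ref{t.acm}]
The statement about curves is Proposition \ref{p.curves}. By Propositions \ref{p.bound} and \ref{p.curves}, the degree $\delta$ is bounded in terms of $n$. The nonzero terms of $(a_j)$ form an initial segment with sum $\delta$, so (\ref{e.hilb}) leaves only finitely many Hilbert polynomials. Thus all arithmetically Cohen--Macaulay Legendrian manifolds lie in an open subset of $\sH$ of finite type. They are projectively normal, so their orbits are open by Lemma \ref{l.rigid}. A scheme of finite type cannot contain infinitely many pairwise disjoint nonempty open subsets, and the theorem follows.
\end{proof}

\end{document}
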